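# A Quadratic Law for Entanglement in Optimal Physical Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average crossing number of a physical network has been predicted to grow linearly with its normalized link length. We prove that in layouts of near-minimal total length, whose links are long compared with the node spacing, it is at least a constant times the square of the total length divided by the square of the radius, minus a term due to hubs. This holds for every network, with no randomness or isotropy assumed. A matching upper bound holds when the links are spread evenly. For compact optimal layouts of $C$ weakly coupled communities, the normalized crossing number is at least of order $C^{-2/3}$, and this order is attained, whereas the linear prediction gives $C^{-4/3}$.

---

Neurons, blood vessels and polymer gels are networks that occupy space and pay for the material in their links. Their layouts are therefore often modeled by minimizing link length under volume exclusion [1,2]. Glover and Barabási [3] quantified the entanglement of a layout by its average crossing number (ACN) $\langle m\rangle$. This is the number of link crossings in a planar projection, or fabric, averaged over all directions. Consider a network with $N$ nodes, $L$ links and $C$ communities, in which a fraction $p$ of the links joins different communities. Their main result is the estimate

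$$
\langle m\rangle^*\sim\langle l\rangle^*\left(\frac{(1-p)^2}{C}+2p-\frac{\langle k^2\rangle}{N\langle k\rangle^2}+\frac1{N\langle k\rangle}\right).\tag{1}
$$

Here $\langle m\rangle^*=\langle m\rangle/L^2$, and $\langle l\rangle^*=\langle l\rangle/\langle d\rangle$ is the mean link length divided by the mean distance between nodes. The derivation assumes that the crossing probability is proportional to $\langle l\rangle^*$ and that links in different communities never cross.

Here we replace Eq. (1) by rigorous bounds that need neither assumption. The main difficulty is the lower bound, because long links need not cross: they may be parallel, coplanar, or aimed at a common point. We show that these are essentially the only ways to avoid crossings, and that each of them wastes length unless hubs are responsible.

As in Ref. [3], links are straight and infinitely thin. A *layout* places the nodes of a simple graph in $\mathbb R^3$ at mutual distances at least 1, so that links meet only at shared end nodes. Let $\Lambda=L\langle l\rangle$ be its total link length and $R$ the radius of a ball containing it. Let $\Lambda_{\min}$ be the infimum of $\Lambda$ over all layouts of the same network. A layout is *$K$-optimal* if $\Lambda\le K\Lambda_{\min}$. This covers exact minimizers and any layout within a fixed factor of them.

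**Theorem 1.** *For every $K\ge1$ there is a constant $l_K$ such that every $K$-optimal layout with $\langle l\rangle\ge l_K$, of any network, satisfies*

$$
\langle m\rangle\ \ge\ \frac{\Lambda^2}{l_K^2R^2}-N\langle k^2\rangle.\tag{2}
$$

Call a layout *even*, with parameters $\alpha>2$ and $\beta$, if the links lying wholly inside any ball of radius $v\le R$ have total length at most $\beta\Lambda(v/R)^\alpha$.

**Theorem 2.** *Every even layout satisfies*

$$
\langle m\rangle\ \le\ 9\left(1+\frac{4\beta}{1-2^{2-\alpha}}\right)\frac{\Lambda^2}{R^2}.\tag{3}
$$

Call a layout *compact* if $R\le\kappa N^{1/3}$ for a fixed $\kappa$. Then $\langle d\rangle\asymp R$, where $\asymp$ means equality up to constant factors. For compact, even, $K$-optimal layouts with $\langle l\rangle\ge l_K$, the two theorems give our central result,

$$
\boxed{\ c_1\big(\langle l\rangle^*\big)^2-\frac{4\langle k^2\rangle}{N\langle k\rangle^2}\ \le\ \langle m\rangle^*\ \le\ c_2\big(\langle l\rangle^*\big)^2.\ }\tag{4}
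$$

The positive constants $c_1,c_2$ depend only on $K,\kappa,\alpha,\beta$. The lower bound does not need evenness, and the upper bound does not need optimality.

Theorem 1 follows from an inequality that holds for all layouts. It says that a layout with long links, few crossings and no dominant hubs can always be shortened.

**Theorem 3.** *For every $\varepsilon\in(0,1)$ there is a constant $D_\varepsilon$ such that every layout of every network satisfies*

$$
\Lambda_{\min}\ \le\ \varepsilon\Lambda+D_\varepsilon\Big(L+R\sqrt{\langle m\rangle+N\langle k^2\rangle}\Big).\tag{5}
$$

To obtain Eq. (2), take $\varepsilon=1/(2K)$ and $l_K=4KD_\varepsilon$. If $\Lambda\le K\Lambda_{\min}$ and $\Lambda\ge l_KL$, the first two terms on the right of Eq. (5) sum to at most $3\Lambda/(4K)$. The last term is then at least $\Lambda/(4K)$, which is Eq. (2). Theorem 2 is proved in SI I and Theorem 3 in SI II–IV. We next discuss the three variables of Eq. (1) in turn.

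*Average Link Length* – Where Eq. (4) applies and the hub term is small, the exponent of $\langle l\rangle^*$ is exactly 2. A crossing involves two links, and each contributes one factor of its length. The exponent matters when $\langle l\rangle^*\to0$. On expanders of bounded mean degree, $\langle l\rangle^*$ stays bounded below in every layout (SI V), so such networks cannot separate the two laws by their scaling.

Both hypotheses of Theorem 1 are needed. Without optimality, a bundle of long parallel links violates Eq. (2). Without the condition $\langle l\rangle\ge l_K$, a path folded into a cube violates it (SI VI).

*Degree Heterogeneity* – The second moment enters Eq. (2) as a subtracted term, and it cannot be omitted. An optimal star has $\langle m\rangle=0$, while $\Lambda^2/R^2$ and $N\langle k^2\rangle$ are both of order $N^2$.

The bound also limits what hubs can do. In a compact layout that meets the hypotheses of Theorem 1, the hub term is negligible whenever

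$$
\langle k^2\rangle/\langle k\rangle^2\ll N^{1/3}\langle l\rangle^2 .
$$

For scale-free networks with $\langle k^2\rangle\asymp N^{(3-\gamma)/(\gamma-1)}$, this is automatic for $\gamma>5/2$.

*Community Structure* – Communities do not appear separately in Eq. (4). They act through the link length. To compute their effect, consider networks of maximum degree $\Delta$ with $C$ communities of $N_c=N/C$ nodes each. Suppose that, for some $h>0$ and $0\le p\le1$:

- **(a)** any $j$ nodes of a community have at least $hj(N_c-j)/N_c$ links to the rest of that community;
- **(b)** any union of $j$ communities has at least $hpN_c\,j(C-j)/C$ links to the others;
- **(c)** each community has at most $\Delta pN_c$ links to the others.

Thus the communities are expanders, and for $C\ge2$ the fraction of links between them is of order $p$.

**Theorem 4.** *Fix $h,\Delta,K,\kappa$ and let $N_c$ be large enough. Every compact $K$-optimal layout of such a network has $\langle m\rangle^*\ge c\,(C^{-1/3}+p)^2$, with $c>0$ independent of $N$, $C$ and $p$. The layout that gives each community its own cell in a cubic array is compact and $K$-optimal for suitable constants, and it satisfies*

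$$
\langle m\rangle^*\asymp\big(C^{-1/3}+p\big)^2.\tag{6}
$$

These layouts have $\langle l\rangle^*\asymp C^{-1/3}+p$ (SI V). Equation (1) therefore has the correct order for $p\gtrsim C^{-1/3}$. At $p=0$, however, it gives $C^{-4/3}$, which is too small by a factor of order $C^{2/3}$. The reason is that communities which are disjoint in space still lie behind one another in a fabric.

Earlier results on crossings in projections concern random ensembles or give upper bounds. Chimani, Döring and Reitzner [4] and Döring and Nagy [5] computed the expected number of crossings in projected random geometric graphs. Their formulas are quadratic in the expected total length, so the exponent 2 was known for these isotropic ensembles. Sarker [6] derived the linear response of the ACN to link length around a random assignment of nodes to positions, where $\langle l\rangle^*\approx1$. Theorem 2 adapts the Gauss-integral estimates of Buck and Simon [7], and the threshold dimension 2 appears in Grassberger's analysis of polymers [8]. What is new is the deterministic lower bound, in which optimality takes the place of isotropy.

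The closest deterministic lower bounds are planar. They bound the crossing number of a graph by its bisection width [9,10], or relate bipartite crossings to optimal linear arrangements [11]. We use the separator method of Refs. [9,10,12] in one step of the proof. No bound on the planar crossing number can give Theorem 4, however. At $p=0$ the communities can be drawn side by side with $O(L^2/C)$ crossings, far fewer than $L^2C^{-2/3}$.

In conclusion, minimizing the length of long links in three dimensions forces entanglement. Up to the effect of hubs, its order is at least the squared ratio of total length to radius, for every network.

The result is a scaling law. The constant $l_K$ supplied by our proof is very large, so Eq. (2) is not a numerical estimate for the data sets of Ref. [3], and we report no simulations. Realistic constants, and an extension to links of finite thickness, remain open.

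---

# Supplementary Information

## SI I: Crossing Probability of Two Links

Orient each link $e$ arbitrarily. Write $u_e$ for its vector, $\ell_e=|u_e|$ for its length, and $\tau_e=u_e/\ell_e$. By the unsigned Gauss integral [7,13], links $e$ and $f$ cross in a random fabric with probability

$$
\Omega_{ef}=\frac1{2\pi}\int_e\int_f\frac{|\det(\tau_e,\tau_f,x-y)|}{|x-y|^3}\,|dy|\,|dx|.\tag{S1}
$$

The ACN is the sum of $\Omega_{ef}$ over unordered pairs. Coplanar pairs, including links with a common node, contribute zero.

*Proof of Theorem 2* – Let $\ell_f\le\ell_e$, and let $c_f$ be the midpoint of $f$. We claim that

$$
\Omega_{ef}\le9\int_e\frac{\ell_f}{(|x-c_f|+\ell_f)^2}\,|dx|.\tag{S2}
$$

If $c_f$ is at distance at least $\ell_f$ from $e$, then $|x-y|\ge(|x-c_f|+\ell_f)/4$, and Eq. (S2) follows from Eq. (S1). Otherwise, $e$ contains a segment of length $\ell_f$ on which $|x-c_f|\le2\ell_f$. The integral is then at least $1/9$, while $\Omega_{ef}\le1$.

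Summing Eq. (S2) gives $\langle m\rangle\le9\Lambda\sup_xU(x)$, where

$$
U(x)=\sum_f\frac{\ell_f}{(|x-c_f|+\ell_f)^2}.
$$

Links with $|x-c_f|+\ell_f>R$ contribute at most $\Lambda/R^2$ to $U(x)$. Links for which this quantity lies in $(v/2,v]$, with $v=2^{-j}R$, are contained in the ball of radius $v$ about $x$. By evenness they contribute at most $4\beta\,2^{(2-\alpha)j}\Lambda/R^2$. Summing over $j\ge0$ gives Eq. (3). ∎

## SI II: Flat and Radial Layouts

Put the origin at the center of the enclosing ball. Let $w_e=x\times u_e$, which is the same for all $x\in e$. For $x\in e$ and $y\in f$,

$$
[e,f]:=\det(u_e,u_f,x-y)=u_e\cdot w_f+u_f\cdot w_e .
$$

Since $|x-y|\le2R$, Eq. (S1) gives, with the sum over ordered pairs,

$$
\Gamma:=\sum_{e,f}\big|[e,f]\big|\le32\pi R^3\langle m\rangle.\tag{S3}
$$

Lines that meet pairwise are either coplanar or concurrent. The next lemma is a quantitative form of this classical fact.

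**Lemma 1.** *Let $0<\sigma<1$. At least one of the following holds.*

- *(Flat) There is a unit vector $\nu$ with $\sum_e|\nu\cdot u_e|\le\sigma\Lambda$.*
- *(Radial) There is a point $o$ such that, with $x_e,y_e$ the ends of $e$,*

$$
\Psi:=\sum_e|(x_e-o)\times(y_e-o)|\le\frac{3\Gamma}{\sigma^6\Lambda},\qquad |o|\le\frac{R+\Psi/\Lambda}{\sigma}.
$$

*Proof.* Suppose the layout is not flat. Set

$$
Q=\sum_e\ell_e\tau_e\tau_e^{\mathsf T},\qquad P=\sum_e\tau_ew_e^{\mathsf T},\qquad W=-Q^{-1}P .
$$

By Cauchy–Schwarz, $\nu^{\mathsf T}Q\nu\ge\sigma^2\Lambda$ for every unit vector $\nu$. Hence $Q$ is invertible and $\|Q^{-1}\|\le1/(\sigma^2\Lambda)$.

Since $\sum_e\tau_e[e,f]=Qw_f+Pu_f$, the vectors $\xi_f=w_f-Wu_f$ satisfy

$$
\sum_f|\xi_f|\le\frac{\Gamma}{\sigma^2\Lambda}.
$$

With $S=W+W^{\mathsf T}$ we have

$$
u_e^{\mathsf T}Su_f=[e,f]-u_e\cdot\xi_f-u_f\cdot\xi_e .
$$

Multiply by $\tau_e\tau_f^{\mathsf T}$ and sum over $e,f$. This gives $\|QSQ\|\le\Gamma+2\Gamma/\sigma^2$, so $\|S\|\le3\Gamma/(\sigma^6\Lambda^2)$.

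The antisymmetric matrix $W-S/2$ acts as $u\mapsto o\times u$ for some vector $o$. Then

$$
(x_f-o)\times(y_f-o)=w_f-o\times u_f=\xi_f+Su_f/2 .
$$

Summing the norms gives the bound on $\Psi$.

Finally, choose a unit vector $\nu\perp o$. Then $|o\times u_f|\ge|o|\,|\nu\cdot u_f|$, while $|w_f|\le R\ell_f$. Summing gives $|o|\sigma\Lambda\le R\Lambda+\Psi$. ∎

## SI III: Squeezing a Layout

A *placement* is an assignment of positions at mutual distances at least 1, with links allowed to intersect. An arbitrarily small dilation and perturbation turns a placement into a layout. Hence every placement has total link length at least $\Lambda_{\min}$.

**Lemma 2.** *Let $a\ge1$ be an integer, $b=8a^2$, and $T=\mathrm{diag}(1/a,\,b,\,1/a)$. Any finite set with mutual distances at least 1 has an injective map $F$ into $\mathbb Z^3$ with $|F(x)-Tx|\le2b$. This map sends points with $x_1\ge0$ to points with nonnegative first coordinate. In particular,*

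$$
|F(x)-F(y)|\le|x-y|/a+b|x_2-y_2|+4b.\tag{S4}
$$

*Proof.* A cube of side $1/2$ contains at most one point of the set. So each box

$$
[ai,ai+a)\times[j,j+1)\times[ak,ak+a),\qquad i,j,k\in\mathbb Z,
$$

contains at most $b$ points. Send these to distinct points among $(i,bj,k),\dots,(i,bj+b-1,k)$. ∎

## SI IV: Shortening a Layout with Few Crossings

Write $X=\langle m\rangle+\sum_ik_i^2$ and $\delta=R\sqrt X/\Lambda$. We prove a stronger form of Theorem 3 that is suited to induction.

**Proposition.** *For every $\varepsilon\in(0,1)$ there are constants $A$, $D$ and $\mu\in(0,1)$ with the following property. For every layout in a ball of radius $R$, the same network has a placement of diameter at most $AR$ and total link length at most*

$$
\varepsilon\Lambda+DL+D\Lambda^{1-\mu}\big(R\sqrt X\big)^\mu.\tag{S5}
$$

The last term equals $D\Lambda\delta^\mu$. For any $\lambda\in(0,1)$ we have $\delta^\mu\le\lambda+\lambda^{1-1/\mu}\delta$. Taking $\lambda=\varepsilon/D$ gives Theorem 3 with $2\varepsilon$ in place of $\varepsilon$, which suffices.

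The idea is as follows. A flat layout is squeezed directly. A radial layout is cut into parts, each of which fits into a thin wedge apart from a small core. The wedges are squeezed, and the cores are handled by induction.

We use the separator theorem of Gazit and Miller [12], in the form applied in Ref. [10].

> If a planar graph has $w\ge2$ marked vertices, its vertex set can be split into two parts, each with at most $2w/3$ marked vertices, that are joined by $O\big(\sqrt{\sum_v\deg(v)^2}\big)$ edges.

*Constants* – Set

$$
a=\lceil10/\varepsilon\rceil,\qquad b=8a^2,\qquad\sigma=1/(ab).
$$

Constants in $O(\cdot)$ depend only on $a$. The constant $A\ge8b$ will be fixed in Step 4 and also depends only on $a$. Set

$$
\eta=\frac{\varepsilon}{2(A+2)},\qquad\mu=\frac\eta{60}.
$$

Next choose $\delta_0>0$ small in terms of these constants. Finally choose $D\ge\max(4b,\delta_0^{-\mu})$ large. The choice of $\delta_0$ does not depend on $D$.

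*Base of the Induction* – If $L=0$ or $\delta\ge\delta_0$, the given layout already has the required properties. Otherwise put $t=\delta^{1/30}$.

We have $\Lambda\le R\sum_ik_i\le R\sqrt{NX}$, and volume exclusion gives $N\le(2R+1)^3$. Hence $\delta\ge(2R+1)^{-3/2}$. So $\delta<\delta_0$ forces $R$ to be large, and

$$
R\ge t^{-20}/3.\tag{S6}
$$

This settles all $R\le1$. Below we invoke the Proposition only for radii at most $R/2$, so we may induct on $\lceil\log_2R\rceil$.

*Flat Case* – Apply Lemma 1. If the layout is flat, take $\nu$ as the second coordinate axis and apply Lemma 2. By Eq. (S4), the new length is at most $2\Lambda/a+4bL$ and the diameter is at most $8bR$. This proves the Proposition in the flat case.

*Radial Case* – Equation (S3) and $\langle m\rangle\le\delta^2\Lambda^2/R^2$ give

$$
\Psi=O(\delta^2R\Lambda).\tag{S7}
$$

For small $\delta_0$ we have $\Psi\le R\Lambda$, so all nodes lie within $3R/\sigma$ of $o$. From now on $o$ is the origin.

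**Step 1: The core.** We choose its radius by a region-growing argument in the style of Ref. [14]. Let $B_s$ be the closed ball of radius $s$ about the origin. Let $q(s)$ count the links with exactly one end in $B_s$. Let $g(s)$ be $\delta^\mu\Lambda$ plus the length of the portions of links outside $B_s$. Then $-g'\ge q$ almost everywhere, and $\delta^\mu\Lambda\le g\le2\Lambda$.

Suppose that $sq(s)>\eta g(s)$ throughout $[t^2R,tR]$. Integration gives

$$
g(t^2R)\ge t^{-\eta}g(tR)\ge\delta^{-\mu}\Lambda>2\Lambda,
$$

a contradiction. We can therefore fix $s\in[t^2R,tR]$ such that $q=q(s)$ satisfies

$$
sq\le\eta\,(\Lambda_{\rm out}+\delta^\mu\Lambda)\le2\Lambda.\tag{S8}
$$

Here $\Lambda_{\rm out}$ is the total length of the links with at least one end outside $B_s$. Nodes in $B_s$ are called *core* nodes.

**Step 2: The fabric.** Let $M=\lceil t^{-12}\rceil$. Choose independently and uniformly:

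- an axis through the origin, which defines cylindrical coordinates $(\rho,\varphi,z)$;
- a radius $r\in[t^5R,2t^5R]$;
- the angular offset of $M$ equally spaced half-planes bounded by the axis.

The half-planes divide space into $M$ *sectors*. We project along the axis, and call the projections of their parts with $\rho\ge r/2$ the *rays*. A node outside $B_s$ is *polar* if $\rho\le r$, and *outer* otherwise. Note that $r\le s/2$.

We claim that the following expectation bounds hold.

| | Quantity | Expectation |
|---|---|---|
| (i) | number $m$ of crossings in the fabric | $O(t^2\Lambda^2/R^2)$ |
| (ii) | number $n$ of intersections of projected links with the circle $\rho=r$ | $O(t^{-5}\Lambda/R)$ |
| (iii) | number of links with exactly one polar end | $O(t\Lambda/R)$ |
| (iv) | total length of links with two polar ends | $O(t\Lambda)$ |
| (v) | number of links whose projection meets a ray | $O(t\Lambda/R)$ |

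Bound (i) holds because $\langle m\rangle\le\delta^2\Lambda^2/R^2$. Bound (ii) holds because the integral of $n$ over $r$ is at most $\Lambda$.

For (iii) and (iv), fix $r$ and a point $x$ with $|x|>s$. The probability that $\rho(x)\le v$ is $1-\sqrt{1-v^2/|x|^2}$, so $\rho(x)$ has density at most $2r/s^2$ on $[0,r]$. Thus $x$ is polar with probability at most $2r^2/s^2$, which gives (iv).

By the same bound, the expected number of polar–core links is at most $2qr^2/s^2$. If a link of length $\ell$ joins a polar node $x$ to an outer node, then $r-\ell<\rho(x)\le r$. So the expected number of polar–outer links is at most $4r\Lambda/s^2$. By Eq. (S8), the two terms sum to at most $6r\Lambda/s^2\le12t\Lambda/R$, proving (iii).

For (v), a link with ends $x,y$ has $\int\rho^2|d\varphi|\le|x\times y|$. Its portion with $\rho\ge r/2$ therefore sweeps an angle of at most $4|x\times y|/r^2$. Averaging over the offset and using Eq. (S7) bounds (v) by $O(t^{-22}\delta^2\Lambda/R)$, which is more than enough.

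By Markov's inequality, with probability at least $1/6$ all five quantities are at most six times these bounds. Fix such a choice with a fabric in general position.

**Step 3: The partition.** Remove the links counted in (iii) and (v). Set the polar nodes aside as one group.

Let $n_j$ count those intersections in (ii) that lie in sector $j$, and put $H=\sigma M/32$. Call sector $j$ *heavy* if $n_j>n/H$, and *light* otherwise. There are fewer than $H$ heavy sectors, and

$$
\sum_{j\ \rm light}n_j^2\le n^2/H=O(t^2\Lambda^2/R^2).\tag{S9}
$$

For each light sector $j$, contract all its nodes with $\rho>r$ to a single marked vertex, discarding the links among them. This creates no crossings, as we now check.

The part of a projected link outside the disk $\rho\le r$ consists of at most two segments, each containing an end of the link. No remaining link meets a ray, so each such segment stays in one sector. We may therefore erase the drawing in sector $j$ outside the disk, and join the at most $n_j$ loose ends on its arc to the marked vertex by disjoint curves.

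Now replace each crossing by a vertex of degree 4, and subdivide each edge once to eliminate multiple edges. The result is a planar graph with at most $M$ marked vertices. By (i) and Eq. (S9), the sum of its squared degrees is

$$
O\Big(m+\sum_ik_i^2+\sum_{j\ \rm light}n_j^2\Big)=O(t^2\Lambda^2/R^2).
$$

Apply the separator theorem repeatedly, splitting any part that has more than $H$ marked vertices. Each part created has more than $H/3$ marked vertices. We therefore finish with at most $3M/H=96/\sigma$ parts, after fewer than $96/\sigma$ splits. Each split cuts $O(t\Lambda/R)$ edges.

This partitions the core and outer nodes. Remove the links that join different parts. Each such link contains a cut edge, so we have reached the following situation:

- only $O(t\Lambda/R)$ links have been removed in total;
- the outer nodes of each part lie in at most $2H$ sectors, namely at most $H$ light ones and the heavy ones.

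**Step 4: The new placement.** Treat each part separately. Rotate the occupied sectors about the axis, carrying the part's outer nodes with them. Arrange them in sequence from $\varphi=0$, leaving an empty sector between neighbors. They then lie in the wedge $0\le\varphi\le\sigma$, because $8\pi H/M<\sigma$.

Outer nodes in different sectors are now at distance at least $r\sin(2\pi/M)\ge4r/M$, which exceeds 1 by Eq. (S6). Hence the rotated positions $x'$ have mutual distances at least 1. They also satisfy $x_1'\ge0$ and $0\le x_2'\le\sigma\rho(x)$.

Place each outer node at $F(x')$, with $F$ from Lemma 2. These points have nonnegative first coordinate and satisfy

$$
|F(x')|\le2|x|/a+2b.\tag{S10}
$$

The core nodes of the part, with the remaining links among them, form a layout in $B_s$. By induction they have a placement of diameter at most $As$ that satisfies Eq. (S5). Translate it so that a node of largest first coordinate lies at $(-1,0,0)$. All core nodes are then within $As+1$ of the origin and at distance at least 1 from the outer nodes.

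We require $\delta_0$ to be so small that $At\le1$, and hence $As\le R$. Each part then has diameter $O(R)$, with a constant that does not involve $A$. The polar group keeps its original shape.

Arrange these at most $96/\sigma+1$ groups in a row, with unit gaps. The diameter of the result is at most $R$ times a constant depending only on $a$. We define $A$ as the larger of this constant and $8b$.

**Step 5: The new length.** Each removed link now has length at most $AR$. The removed links and the links inside the polar group therefore contribute $O(t\Lambda)$. Every other link is of one of four kinds. Below, $x$ and $y$ are its original ends and $\ell$ is its original length.

*Two outer ends in the same sector.* Here $|x'-y'|=\ell$. Let $\theta\le2\pi/M$ be the difference of the two azimuths. Since $\rho(x)\rho(y)\sin\theta\le|x\times y|$,

$$
|x_2'-y_2'|\le\sigma\ell+\theta\min\{\rho(x),\rho(y)\}\le\sigma\ell+2|x\times y|/r .
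$$

By Eq. (S4), the new length is at most $2\ell/a+4b+2b|x\times y|/r$. By Eq. (S7), the last terms sum to $O(t\Lambda)$.

*Two outer ends in different sectors.* The projected link meets no ray, so it enters the disk $\rho<r/2$. Hence

$$
\ell\ge\rho(x)+\rho(y)-r\ge\tfrac12\big(\rho(x)+\rho(y)\big).
$$

It follows that $|x'-y'|\le3\ell$ and $|x_2'-y_2'|\le2\sigma\ell$. The new length is at most $5\ell/a+4b$.

*One outer end and one core end.* The outer end $x$ satisfies $|x|\le\ell+s$. By Eq. (S10), the new length is at most $2\ell/a+4b+(A+2)s$. There are at most $q$ such links. By Eq. (S8), the last terms sum to at most $\tfrac\varepsilon2(\Lambda_{\rm out}+\delta^\mu\Lambda)$.

Since $5/a\le\varepsilon/2$, these three kinds together contribute at most

$$
\varepsilon\Lambda_{\rm out}+\delta^\mu\Lambda+O(t\Lambda),
$$

plus $4b\le D$ for each link.

*Two core ends.* Passing to a sublayout cannot increase $X$. Let $\Lambda_i$ be the original length of the remaining core links of part $i$, so that $\sum_i\Lambda_i\le\Lambda-\Lambda_{\rm out}$. By induction, these links contribute at most $\varepsilon\sum_i\Lambda_i$, plus $D$ for each link, plus

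$$
D\sum_i\Lambda_i^{1-\mu}\big(s\sqrt X\big)^\mu\le D\left(\frac{96\,t}{\sigma}\right)^{\mu}\Lambda\delta^\mu\le\frac D2\,\Lambda\delta^\mu .
$$

The first inequality uses concavity, the bound on the number of parts, and $s\le tR$. The second holds for small $\delta_0$.

Adding all contributions and using $t\le\delta^\mu$, the new length is at most

$$
\varepsilon\Lambda+DL+\big(D/2+O(1)\big)\Lambda\delta^\mu .
$$

For $D$ large enough this is at most the quantity in Eq. (S5). The induction is complete, and Theorems 3 and 1 follow. ∎

## SI V: Modular Networks

*Expansion Forces Length* – Suppose that in a network with $n\ge2$ nodes, every set of $j$ nodes has at least $h'j(n-j)/n$ links leaving it. Apply this to the two sides of a plane. Then integrate over planes with the Crofton measure, under which the planes separating $x$ from $y$ have measure $|x-y|$. Every layout satisfies

$$
\Lambda\ge\frac{h'}n\sum_{i<j}|x_i-x_j|\ge c\,h'n^{4/3},\tag{S11}
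$$

with an absolute constant $c>0$. The second inequality holds because a ball of radius $v$ contains at most $(2v+1)^3$ nodes. The first inequality also gives $\langle l\rangle^*\ge h'(n-1)/(2L)$, the bound for expanders quoted in the main text.

*Proof of Theorem 4* – Constants may now depend on $h,\Delta,K,\kappa$. Note that $L\asymp N$. Applying Eq. (S11) to each community shows that $\Lambda_{\min}$ is at least of order $NN_c^{1/3}$.

Next let $Y$ be any set of nodes, with $\partial Y$ links leaving it. Let $Y'$ be the union of the communities that have a majority of their nodes in $Y$. By (a), the symmetric difference of $Y$ and $Y'$ has at most $2\partial Y/h$ nodes. Hence $\partial Y'\le(1+2\Delta/h)\,\partial Y$.

The function $j(N-j)/N$ is 1-Lipschitz on $[0,N]$, so (b) gives

$$
hp\,\frac{|Y|(N-|Y|)}N\le\partial Y'+2\,\partial Y\le\left(3+\frac{2\Delta}h\right)\partial Y .
$$

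Equation (S11) now shows that $\Lambda_{\min}$ is at least of order $pN^{4/3}$. Together with the previous bound, it is at least of order $N^{4/3}(C^{-1/3}+p)$.

For the upper bound, put each community on the lattice points of a cube of side $w=\lceil N_c^{1/3}\rceil$. Arrange the cubes in a cubic array, and dilate and perturb slightly to obtain a layout. Then $R\asymp N^{1/3}$, and (c) gives $\Lambda=O(N(w+pR))$. This layout is therefore compact and $O(1)$-optimal, and

$$
\Lambda_{\min}\asymp N^{4/3}\big(C^{-1/3}+p\big).\tag{S12}
$$

The layout is also even with $\alpha=3$, as the following three cases show.

- A ball of radius $v<1/2$ contains no link.
- For $1/2\le v\le w$, it contains $O(v^3)$ links, each of length $O(w)$.
- For $v>w$, it meets $O(v^3/w^3)$ cubes. Each cube carries $O(w^3)$ internal links of length $O(w)$ and $O(pw^3)$ external links of length $O(R)$.

In every case the enclosed length is $O(v^3(w+pR))=O(\Lambda v^3/R^3)$. Theorem 2 gives the upper bound in Eq. (6).

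Finally, take any compact $K$-optimal layout. By Eq. (S12), it has $\langle l\rangle^*\asymp C^{-1/3}+p$. For large $N_c$ it has $\langle l\rangle\ge l_K$, and $\Lambda^2/R^2$ is at least of order $N^{4/3}N_c^{2/3}$. This dominates $N\langle k^2\rangle\le\Delta^2N$, so Theorem 1 gives the lower bound. ∎

Networks satisfying (a)–(c) exist. Take $C$ disjoint expanders of bounded degree. For $p>0$ with $pN_c$ an integer, select $pN_c$ nodes in each and add a bounded-degree expander on the selected nodes.

## SI VI: Necessity of the Hypotheses

*Optimality* – Take a compact cluster of $N/2$ nodes and translate it by a generic vector of length of order $N^{1/3}$, far enough to clear the original. Join each node to its translate. All links are parallel, so $\langle m\rangle=0$. Yet $N\langle k^2\rangle=N$, while $\Lambda^2/R^2\asymp N^2$ and $\langle l\rangle\asymp N^{1/3}$.

*Long Links* – Fold a path row by row through a cubic array of $N$ lattice points. All links have length 1, so the layout is exactly optimal, and $\Lambda^2/R^2\asymp N^{4/3}$. The links within rows are parallel and never cross one another. Each of the $O(N^{2/3})$ links between rows has $O(N^{1/3})$ crossings on average, by Eq. (S2). Thus $\langle m\rangle+N\langle k^2\rangle=O(N)$, and a bound of the form of Eq. (2) fails.
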